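\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
For infinitely many $n$ there are at least $n/(48\log_2 n)$ non-isomorphic
$3$-connected binary matroids on $n$ elements whose single-element deletions
are all isomorphic to one matroid. So the edge reconstruction conjecture does
not extend from graphs to binary matroids. The duals of these examples share
their hyperplanes as well as their contractions, and the construction works over
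every finite field. It also gives, for each $g$, non-isometric even unimodular
lattices with the same Siegel theta series of degree $g$.
\end{abstract}

\title{Binary matroids are not reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Harary conjectured that a graph with at least four edges is determined by the
isomorphism types of its edge-deleted subgraphs \cite{Harary}. M\"uller proved
this for graphs with $v$ vertices and more than $v\log_2 v$ edges \cite{Muller};
see \cite{Bondy} for a survey. The question makes sense for any matroid $M$. The
\emph{deck} of $M$ is the multiset of isomorphism types of the deletions
$M\backslash x$, and $M$ is \emph{reconstructible} if every matroid of the same
rank with that deck is isomorphic to $M$. (Fixing the rank removes a trivial
exception: a circuit has the deck of an independent set.) By Whitney's
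$2$-isomorphism theorem, if $3$-connected binary matroids were reconstructible,
then Harary's conjecture would hold for $3$-connected graphs.

Brylawski began the study of matroid reconstruction, from deletions and from
hyperplanes \cite{Bry74,Bry81}, and showed that it fails for matroids in general
\cite{Bry75}. Miller reconstructed several classes of matroids \cite{Miller}, and
Maynard and Siemons reconstructed linear codes whose length is large compared to
their dimension \cite{MS}. This leaves the binary matroids, which include the
graphic ones and, like them, are uniquely representable. As far as we know, it has
remained open whether all large binary matroids are reconstructible. We show
that they are not.

The idea comes from finite groups. Wilson \cite{Wilson} built $p$-groups from the
pair of matrices $(I,C(a))$, where $C(a)$ is the companion matrix of an
irreducible polynomial $a$. Removing the last row of the pair yields a maximal
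subgroup and erases $a$. The automorphism group is transitive on maximal
subgroups, so every one of them has forgotten $a$. The whole group, however,
remembers $a$ up to a few substitutions. For a matroid, removing a row of a
representing matrix is a contraction, and we carry his argument over to that
setting.

Fix a prime power $q=p^f$ and an integer $e\geq 3$. Let $P$ be a matrix over
$\F_q$ with one column for each $1$-dimensional subspace of $\F_q^e$. For a monic
irreducible $a\in\F_q[t]$ of degree $e$, let $M_a$ be the column matroid of
\begin{align}\label{eq:matrix}
	\begin{bmatrix} P & 0 & P & P\\ 0 & P & P & C(a)P \end{bmatrix}.
\end{align}
The \emph{contraction profile} of a matroid $M$ records, for each matroid $N$,
the number of nonempty sets $X$ with $M/X\cong N$. The \emph{flat profile}
records the number of proper flats $F$ with $M|F\cong N$.

\begin{thm}\label{thm:main}
The matroids $M_a$ are $3$-connected, of rank $2e$, and have $4(q^e-1)/(q-1)$
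elements. Moreover:
\begin{enumerate}[(a)]
\item $M_a/x\cong M_b/y$ for all $a,b$ and all elements $x$ of $M_a$ and $y$ of $M_b$;
\item all the $M_a$ have the same contraction profile and the same flat profile;
\item they fall into at least $q^e/(12ef)$ isomorphism classes.
\end{enumerate}
\end{thm}

Duality exchanges contraction with deletion, and this answers the question.

\begin{coro}\label{coro:deck}
For $n=4(2^e-1)$ there are at least $n/(48\log_2 n)$ pairwise non-isomorphic
$3$-connected binary matroids of rank $n-2e$ on $n$ elements whose
single-element deletions are all isomorphic to one and the same matroid.
\end{coro}

Example~\ref{ex:252} gives an explicit pair on $252$ elements.

\subsection{Further invariants}
Part (b) shows that $3$-connected binary matroids cannot be reconstructed from
their hyperplanes either, even with the help of their contractions. It follows
that the $M_a$ have the same Tutte polynomial \cite{Bry81} and the same
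$\mathcal G$-invariant \cite{BK}. The isomorphisms in part (a) are linear. Hence
the codes with parity-check matrices \eqref{eq:matrix} include arbitrarily many
inequivalent codes all of whose punctured codes are equivalent.

The count behind part (b) also applies to lattices. The two even unimodular
lattices of rank $16$ have equal Siegel theta series up to degree $3$
\cite{Kneser}. The same phenomenon occurs in every degree.

\begin{thm}\label{thm:theta}
For $e\geq4$ there are at least $2^e/(12e)$ pairwise non-isometric even unimodular
lattices of rank $8(2^e-1)$ whose Siegel theta series agree in all degrees $g<e$.
\end{thm}

Two limits should be noted. Our matroids and their duals are not regular, so they
leave Harary's conjecture itself untouched. We also do not decide whether the
deletions and the contractions \emph{together} determine a binary matroid.
\medskip

The matrix \eqref{eq:matrix} describes a regular object of the four subspace
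problem \cite{GP}, and its row space is one of the two-weight codes that come from
partial spreads \cite{CK}. Proposition~\ref{prop:count} is the analogue of Wilson's
formula for subgroup profiles, and of Kelly's lemma \cite{Kelly}.
Proposition~\ref{prop:types} is in the spirit of the existence of Hall polynomials
for tame quivers \cite{Hubery}; we prove it directly, by counting homomorphisms in
the manner of Lov\'asz \cite{Lovasz}.

\subsection*{Preliminaries}
Matroid terminology follows \cite{Oxley}. Put $K=\F_q$ and $L=\F_{q^e}$.
Dimensions and linear maps are over $K$ unless we say otherwise. A \emph{point}
of a vector space $U$ is a $1$-dimensional subspace, and $\PP(U)$ is the set of
points. We use the following classical fact.

\begin{thm}[Fundamental theorem of projective geometry]\label{thm:FTPG}
If $\dim U\geq3$, then every permutation of $\PP(U)$ that preserves collinearity
is induced by a semilinear bijection of $U$.
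\end{thm}

\section{Contraction profiles from one contraction}

When a matroid has enough symmetry, one contraction accounts for all the others.

\begin{prop}\label{prop:count}
Let $M$ be a matroid on a set $E$ of size $n$, with $\Aut(M)$ transitive on $E$,
and let $z\in E$. For $s\geq1$ and any matroid $N$ on $n-s$ elements,
\begin{align*}
	|\{X\subseteq E: M/X\cong N\}|
	=\frac{n}{s}\,\bigl|\{Y\subseteq E-\{z\}: (M/z)/Y\cong N\}\bigr|.
\end{align*}
So the contraction profile of $M$ is determined by the isomorphism type of $M/z$.
\end{prop}

\begin{proof}
Count the pairs $(x,X)$ with $x\in X$ and $M/X\cong N$. Each such $X$ has $s$
elements and so lies in $s$ pairs. For fixed $x$, the pairs correspond to the sets
$Y=X-\{x\}$ with $(M/x)/Y\cong N$. By transitivity their number is the same for
all $n$ choices of $x$.
\end{proof}

\section{Matroids from four subspaces}\label{sec:making}

For $a=t^e+a_{e-1}t^{e-1}+\cdots+a_0$ we take the companion matrix to be
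\begin{align*}
	C(a)=\begin{bmatrix}
		0 & 1 & & \\
		& \ddots & \ddots & \\
		& & 0 & 1\\
		-a_0 & \cdots & \cdots & -a_{e-1}
	\end{bmatrix}.
\end{align*}
Its minimum polynomial is $a$. As $a$ is irreducible, $K^e$ is a $1$-dimensional
space over the field $K[C(a)]$. So for any root $\omega\in L$ of $a$, we can
identify $K^e$ with $L$ in such a way that $C(a)$ becomes multiplication by
$\omega$. The four blocks of \eqref{eq:matrix} then list the points of the
following subspaces of $V=L^2$:
\begin{align}\label{eq:four}
	U_1&=L(1,0), & U_2&=L(0,1), & U_3&=L(1,1), & U_4&=L(1,\omega).
\end{align}
Each has dimension $e$, and $V=U_i\oplus U_j$ whenever $i\neq j$. Thus $M_a$ is the
simple matroid of rank $2e$ on the set of points
\begin{align*}
	E=\PP(U_1)\cup\PP(U_2)\cup\PP(U_3)\cup\PP(U_4).
\end{align*}
We also write it $M_\omega$. Throughout, $\omega$ ranges over the elements with
$K(\omega)=L$.

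\begin{lemma}\label{lem:conn}
$M_\omega$ is $3$-connected.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a $k$-separation with $k\leq2$. That is, $|X|,|Y|\geq k$ and
$r(X)+r(Y)\leq 2e+k-1$. No vector space is the union of two proper subspaces, so
each $U_i$ lies in the span of $X$ or in the span of $Y$. One of the two spans,
say that of $X$, therefore contains two of the $U_i$ and equals $V$. Then $Y$ has
at least $k$ elements and rank at most $k-1\leq 1$. This cannot happen in a simple
matroid.
\end{proof}

\subsection{Contraction by removing a row}

\begin{lemma}\label{lem:row}
There is an element $z$ such that $M_a/z$ does not depend on $a$.
\end{lemma}

\begin{proof}
Let $z$ be the column in the second block of \eqref{eq:matrix} whose only nonzero
entry is in the last row. We obtain a representation of $M_a/z$ by removing that
column and the last row. The coefficients of $a$ occur only in the last row of
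$C(a)$, and hence only in the last row of \eqref{eq:matrix}.
\end{proof}

In a reconstruction problem every element has to behave like $z$. The symmetries
of four points on a projective line see to that.

\begin{lemma}\label{lem:trans}
The invertible $L$-linear maps
\begin{align*}
	\alpha(x,y)&=(y,\ \omega x), & \beta(x,y)&=(y-x,\ y-\omega x)
\end{align*}
permute $U_1,\dots,U_4$ as $(12)(34)$ and $(14)(23)$ respectively. The group
$\Aut(M_\omega)$ is transitive on $E$.
\end{lemma}

\begin{proof}
The determinants are $-\omega$ and $\omega-1$. The images of the four spanning
vectors in \eqref{eq:four} are, in order,
\begin{align*}
	\alpha:&\quad (0,\omega),\ (1,0),\ (1,\omega),\ (\omega,\omega);\\
	\beta:&\quad (-1,-\omega),\ (1,1),\ (0,1-\omega),\ (\omega-1,0).
\end{align*}
So $\alpha$ and $\beta$ generate a group that is transitive on the four subspaces.
The scalars in $L^\times$ fix each $U_i$ and are transitive on its points.
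\end{proof}

\subsection{Flats by counting linear maps}
The group $\Aut(M_\omega)$ is not transitive on hyperplanes, so flats need another
argument. We compare $\omega$ with an indeterminate: no polynomial of degree less
than $e$ can tell them apart.

Let $S$ be a vector space with subspaces $S_1,\dots,S_4$. Write
$h_\omega(S;S_1,\dots,S_4)$ for the number of linear maps $\phi:S\to V$ with
$\phi(S_i)\subseteq U_i$ for all $i$.

\begin{lemma}\label{lem:hom}
If $\dim S<2e$, then $h_\omega(S;S_1,\dots,S_4)$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
We use induction on $\dim S$. Every map being counted vanishes on $S_1\cap S_4$,
because $U_1\cap U_4=0$. If $S_1\cap S_4\neq0$, we replace $S$ by
$S/(S_1\cap S_4)$ and each $S_i$ by its image, and apply the induction hypothesis.

So assume $S_1\cap S_4=0$. Then $S_1$ or $S_4$ has dimension less than $e$.
Composing with the map $\beta$ of Lemma~\ref{lem:trans} shows that, for every
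$\omega$,
\begin{align*}
	h_\omega(S;S_1,S_2,S_3,S_4)=h_\omega(S;S_4,S_3,S_2,S_1).
\end{align*}
We may therefore assume $\dim S_4<e$.

Write $\phi=(\phi_1,\phi_2)$ with $\phi_1,\phi_2:S\to L$. The conditions on $\phi$ are
\begin{align*}
	\phi_2|_{S_1}&=0, & \phi_1|_{S_2}&=0, &
	(\phi_2-\phi_1)|_{S_3}&=0, & (\phi_2-\omega\phi_1)|_{S_4}&=0.
\end{align*}
Choose bases of $S$ and of each $S_i$. The conditions become a system of
$L$-linear equations in $2\dim S$ unknowns from $L$, with matrix $A+\omega B$. Here
$A$ and $B$ have entries in $K$ and do not depend on $\omega$, and $B$ has at most
$\dim S_4$ nonzero rows.

Every minor of $A+tB$ is thus a polynomial in $K[t]$ of degree less than $e$. It
vanishes at $\omega$ only if it is zero. Hence the rank of $A+\omega B$ over $L$
equals the rank $\rho$ of $A+tB$ over $K(t)$, and there are $|L|^{2\dim S-\rho}$
solutions.
\end{proof}

Define the \emph{type} of a linear map $\phi:S\to V$ to be the tuple
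$(\phi^{-1}(U_1),\dots,\phi^{-1}(U_4))$.

\begin{prop}\label{prop:types}
If $\dim S<2e$, then the number of linear maps $S\to V$ of any given type does not
depend on $\omega$.
\end{prop}

\begin{proof}
Order the $4$-tuples of subspaces of $S$ by componentwise inclusion. Then
$h_\omega(S;S_1,\dots,S_4)$ is the number of maps whose type is at least
$(S_1,\dots,S_4)$. Apply Lemma~\ref{lem:hom} and M\"obius inversion in this finite
poset.
\end{proof}

\begin{coro}\label{coro:flats}
The flat profile of $M_\omega$ does not depend on $\omega$.
\end{coro}

\begin{proof}
Let $N$ be a matroid of rank $d<2e$, and put $S=K^d$. A map $\phi:S\to V$ of type
$(S_1,\dots,S_4)$ has kernel $S_1\cap S_2$. If it is injective, it maps
$\bigcup_i\PP(S_i)$ isomorphically onto the flat $E\cap\PP(\phi(S))$. Call the type
\emph{good} if $S_1\cap S_2=0$ and the matroid on $\bigcup_i\PP(S_i)$ is isomorphic
to $N$. This notion does not involve $\omega$.

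The maps of good type are exactly the isomorphisms from $S$ onto the span of a flat
$F$ with $M_\omega|F\cong N$. So the number of such flats is the number of maps of
good type divided by $|\GL_d(K)|$. Now use Proposition~\ref{prop:types}.
\end{proof}

\section{Isomorphisms between the matroids}

It remains to see that the whole matroid retains what its contractions and flats
have lost. Let $\mathcal A$ be the group of order $6$ generated by the substitutions
$t\mapsto 1/t$ and $t\mapsto 1-t$.

\begin{thm}\label{thm:iso}
$M_\omega\cong M_{\omega'}$ if and only if $\omega'=\mu(\omega^\tau)$ for some
$\mu\in\mathcal A$ and some field automorphism $\tau$ of $L$.
\end{thm}

We recover first the four subspaces, and then multiplication by $\omega$.

\subsection{Recognizing the subspaces}
Put $m=(q^e-1)/(q-1)$, and note that $m\geq7$.

\begin{lemma}\label{lem:blocks}
The sets $\PP(U_i)$ are the only flats of $M_\omega$ with rank $e$ and $m$ elements.
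\end{lemma}

\begin{proof}
Such a flat is $\PP(W)$ for an $e$-dimensional subspace
$W\subseteq U_1\cup\dots\cup U_4$. Let $d$ be the largest of the dimensions
$\dim(W\cap U_i)$, and suppose $d<e$. Fix an intersection of dimension $d$. The
other three meet it trivially, so they have dimension at most $e-d$, and they cover
the rest of $W$. Therefore
\begin{align*}
	q^d(q^{e-d}-1)=q^e-q^d\leq 3(q^{e-d}-1).
\end{align*}
This gives $q^d\leq3$, so $d=1$. But then $m\leq4$, a contradiction. Hence $W$ is
one of the $U_i$.
\end{proof}

\subsection{Scalars from triangles}
Let $i,j,k$ be distinct and let $x\in\PP(U_i)$. Since $V=U_j\oplus U_k$, there is
exactly one circuit $\{x,y,z\}$ with $y\in\PP(U_j)$ and $z\in\PP(U_k)$. Setting
$\pi_{ij}^k(x)=y$ defines a bijection $\PP(U_i)\to\PP(U_j)$ in terms of the matroid
and its four blocks alone. Identify $U_1$ with $L$ by $(u,0)\mapsto u$, and write
$[\lambda]$ for the permutation of $\PP(U_1)$ given by multiplication by
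$\lambda\in L^\times$.

\begin{lemma}\label{lem:proj}
$(\pi_{12}^3)^{-1}\pi_{12}^4=[\omega]$ and
$(\pi_{13}^2)^{-1}\pi_{13}^4=[\omega/(\omega-1)]$.
\end{lemma}

\begin{proof}
The four maps are read off from the decompositions
\begin{align*}
	(u,0)&=-(0,u)+(u,u), & (u,0)&=-(0,\omega u)+(u,\omega u),\\
	(u,0)&=(u,u)-(0,u), &
	(u,0)&=\frac{\omega u}{\omega-1}(1,1)-\frac{u}{\omega-1}(1,\omega).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
List the subspaces \eqref{eq:four} in any order. Some element of $\GL_2(L)$ carries
the first three to $U_1,U_2,U_3$, and it carries the fourth to $L(1,\mu(\omega))$
for some $\mu\in\mathcal A$. Every $\mu$ arises in this way. This is the usual rule
for permuting the arguments of a cross-ratio. Also, a field automorphism $\tau$
acts semilinearly on $V$ and gives $M_\omega\cong M_{\omega^\tau}$. So the
condition is sufficient.

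Conversely, let $\psi:M_\omega\to M_{\omega'}$ be an isomorphism. By
Lemma~\ref{lem:blocks} it sends blocks to blocks. After replacing $\omega'$ by some
$\mu(\omega')$, we may assume that it sends the $i$-th block to the $i$-th block for
each $i$. Then $\psi$ intertwines the maps $\pi_{ij}^k$ of the two matroids. By
Lemma~\ref{lem:proj}, its restriction to $\PP(U_1)$ conjugates $[\omega]$ to
$[\omega']$ and $[\omega/(\omega-1)]$ to $[\omega'/(\omega'-1)]$. Hence it also
conjugates $[\omega-1]$ to $[\omega'-1]$.

By Theorem~\ref{thm:FTPG} this restriction is induced by a bijection $T:L\to L$
that is $\sigma$-semilinear for some automorphism $\sigma$ of $K$. Two invertible
linear maps that act in the same way on points differ by a scalar. So, as operators
on $L$,
\begin{align*}
	T\omega T^{-1}&=c\,\omega', & T(\omega-1)T^{-1}&=c'(\omega'-1)
\end{align*}
with $c,c'\in K^\times$. Subtracting gives $1=(c-c')\omega'+c'$. Since
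$\omega'\notin K$, we get $c=c'=1$.

Let $a$ be the minimum polynomial of $\omega$ over $K$. Then
$a^\sigma(\omega')=Ta(\omega)T^{-1}=0$. The roots of $a^\sigma$ are the images of
$\omega$ under the automorphisms of $L$ that extend $\sigma$, and so
$\omega'=\omega^\tau$ for one of them.
\end{proof}

\begin{ex}\label{ex:252}
Take $q=2$ and $e=6$. The orbit of the irreducible polynomial $a=t^6+t^3+1$ under
$\mathcal A$ consists of $a$ and
\begin{align*}
	t^6+t^4+t^3+t+1,\qquad t^6+t^5+t^3+t^2+1.
\end{align*}
It does not contain the irreducible polynomial $b=t^6+t+1$. So $M_a^*$ and $M_b^*$
are non-isomorphic binary matroids of rank $240$ on $252$ elements. By
Lemmas~\ref{lem:row} and~\ref{lem:trans}, all $504$ of their single-element
deletions are isomorphic.
\end{ex}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rank and size are clear from \eqref{eq:four}, and $3$-connectivity is
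Lemma~\ref{lem:conn}. Lemmas~\ref{lem:row} and~\ref{lem:trans} give (a). Together
with Proposition~\ref{prop:count} they give the claim in (b) about contractions. The
claim about flats is Corollary~\ref{coro:flats}.

For (c), the proper subfields of $L$ containing $K$ have at most
$\sum_{1\leq d\leq e/2}q^d$ elements in all. This is at most $q^e/2$: for
$q^e\geq16$ the sum is less than $2q^{e/2}\leq q^e/2$, and for $q^e=8$ it is $2$.
So there are at least $q^e/2$ choices of $\omega$. By Theorem~\ref{thm:iso}, each
isomorphism class accounts for at most $6ef$ of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:deck}]
Take $q=2$ and the duals $M_a^*$. Duality preserves representability,
$3$-connectivity and non-isomorphism, and $M_a^*\backslash x=(M_a/x)^*$. Finally
$2^e>n/4$ and $e\leq\log_2 n$, so $2^e/(12e)\geq n/(48\log_2 n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:theta}}

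Now let $q=2$ and $e\geq4$. We regard $E$ as a set of $n=4(2^e-1)$ vectors. The
following is the dual form of Proposition~\ref{prop:types}.

\begin{lemma}\label{lem:dual}
If $k<2e$, then for every function $\Phi:\F_2^k\to\mathbb C$ the sum
$\sum_{\phi}\prod_{x\in E}\Phi(\phi(x))$, taken over all linear maps
$\phi:V\to\F_2^k$, does not depend on $\omega$.
\end{lemma}

\begin{proof}
The product depends only on the four subspaces $\phi(U_i)$. Identify $V$ with its
dual by the nondegenerate form $\mathrm{Tr}_{L/K}(xy'-yx')$, under which
$U_i^\perp=U_i$. The transpose of $\phi$ is then a map $\F_2^k\to V$ of type
$(\phi(U_1)^\perp,\dots,\phi(U_4)^\perp)$. By Proposition~\ref{prop:types}, the
number of maps $\phi$ with prescribed images $\phi(U_i)$ does not depend on $\omega$.
\end{proof}

Let $C\subseteq\F_2^E$ be the code of linear functionals on $V$, that is, the row
space of \eqref{eq:matrix}. A nonzero functional vanishes on at most one $U_i$, so
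the nonzero weights of $C$ are $3\cdot2^{e-1}$ and $2^{e+1}$. Both are divisible by
$8$. Let $D$ be spanned by $C$ and the all-ones word. The words of $D-C$ have weight
congruent to $4$ modulo $8$, and $D$ has minimum weight at least $24$. The code
$D^\perp$ is even and has no word of weight $2$, since $M_\omega$ is simple. Put
\begin{align*}
	B&=\{(u,u+v): u\in D^\perp,\ v\in D\}, &
	\Lambda_\omega&=\tfrac1{\sqrt2}\{z\in\mathbb Z^{2n}: z\bmod 2\in B\}.
\end{align*}
The word $(u,u+v)$ has weight $2\wt(u)+\wt(v)-2|u\cap v|$. This is divisible by $4$
and is at least $\wt(v)$. As $\dim B=n$, the code $B$ is doubly even and self-dual,
with minimum weight at least $8$. So $\Lambda_\omega$ is an even unimodular lattice
of rank $2n$; this is Construction A of \cite[Chapter 7]{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
We first show that $\Lambda_\omega$ determines $M_\omega$. Since $B$ has no words of
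weight $4$, the vectors of norm $2$ lie along the coordinate axes. So the lattice
determines $B$ up to a permutation of coordinates.

The words of weight $8$ in $B$ are the $(u,u)$ for which $u$ is supported on four
vectors with sum zero. Given distinct $x,y\in E$ with $x\in U_i$, choose a
$3$-dimensional subspace of $U_i$ that contains $x$ but not $y$, and a basis
$x,x',x''$ of it. The support $\{x,x',x'',x+x'+x''\}$ separates $x$ from $y$. Thus
two coordinates agree on all words of weight $8$ exactly when they are the two
copies of one element of $E$. Adding these paired coordinates recovers $D$. The words
of $D$ with weight divisible by $8$ form $C$, which determines $M_\omega$. So
Theorem~\ref{thm:main}(c) gives the stated number of lattices.

Next fix $Z$ in the Siegel upper half-space of degree $g<e$. For $c\in\F_2^g$ let
$\vartheta(c)=\sum\exp(\pi i\,r^{t}Zr/2)$, summed over the $r\in\mathbb Z^g$ with
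$r\equiv c\pmod 2$. The theta series of $\Lambda_\omega$ at $Z$ is
\begin{align*}
	\sum_{u\in(D^\perp)^g}\ \sum_{v\in D^g}\ \prod_{x\in E}
	\vartheta(u_x)\,\vartheta(u_x+v_x).
\end{align*}
Poisson summation over $u$ turns this into
\begin{align*}
	|D|^{-g}\sum_{(w,v)\in D^{2g}}\ \prod_{x\in E}\Psi(w_x,v_x),
	\qquad
	\Psi(w,v)=\sum_{c\in\F_2^g}(-1)^{c\cdot w}\vartheta(c)\,\vartheta(c+v).
\end{align*}
Each element of $D^{2g}$ is, in a unique way, a function $x\mapsto\phi(x)+b$ with
$\phi:V\to\F_2^{2g}$ linear and $b\in\F_2^{2g}$. For each $b$, apply
Lemma~\ref{lem:dual} with $k=2g$ and $\Phi(\cdot)=\Psi(\cdot+b)$. As
$|D|=2^{2e+1}$, the theta series does not depend on $\omega$.
\end{proof}

\end{document}
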